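\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbT{\mathbb{T}}
\def\bbS{\mathbb{S}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\cc{\mathrm{c}}
\def\Curv{\mathrm{curv}}
\def\Char{\mathrm{char}}
\def\Top{\mathrm{top}}
\def\Ker{\mathrm{Ker}}
\def\Loc{\mathsf{Loc}^m}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fG{\mathfrak{G}}
\def\fH{\mathfrak{H}}
\def\fP{\mathfrak{P}}
\def\fS{\mathfrak{S}}
\def\Charge{\mathfrak{Charge}}
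\def\hD{\widehat{D}}
\def\hE{\widehat{E}}
\def\hY{\widehat{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\sk{\vspace{2mm}}

\title{Generalized differential cohomology and \\ the locality axiom in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize Abelian gauge fields with charges in an arbitrary generalized cohomology theory on all globally hyperbolic spacetimes of dimension $m\geq 2$. The input is a pair of maps of spectra $D\to E\to HV$ ending in a real Eilenberg-MacLane spectrum, where $E$ governs the Wilson operators and $D$ the 't~Hooft operators. The output is a functor to $C^\ast$-algebras which obeys the causality and time-slice axioms. The functor of Becker, Schenkel and Szabo is the case $D=0$, $E=\Sigma^kH\bbZ$. We compute the kernel of every induced morphism and prove that the locality axiom holds if and only if $\pi_iE$ and $\pi_{m-i}(HV/D)$ vanish for $0\leq i\leq m-2$. For K-theory we exhibit a violation of locality in ten dimensions which ordinary cohomology does not detect in any degree. For integral charges, and for both $D=0$ and $D=E$, we also determine exactly when locality can be restored by a quotient.
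\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{\label{sec:intro}Introduction and summary}

The differential characters of Cheeger and Simons \cite{CS} combine an integral cohomology class with a differential form that represents it over the reals. Hopkins and Singer \cite{HS} showed that every generalized cohomology theory has a refinement of this kind. In physics, choosing the cohomology theory amounts to choosing a Dirac quantization law for an Abelian gauge field. Ordinary cohomology is the law for electromagnetism, while Ramond-Ramond fields require K-theory \cite{FH}. Freed, Moore and Segal \cite{FMS} quantized such fields by means of Heisenberg groups and found that torsion fluxes do not commute. Their treatment is Hamiltonian and assumes an ultrastatic spacetime with compact spatial slices. A recent account of more general quantization laws is \cite{SS}.
\sk

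Locally covariant quantum field theory \cite{BFV} asks instead for a functor from all globally hyperbolic spacetimes to $C^\ast$-algebras, subject to the causality, time-slice and locality axioms. The last of these says that spacetime embeddings induce injective morphisms. Becker, Schenkel and Szabo \cite{BSS} constructed a functor $\widehat{\fA}^k$ for ordinary differential cohomology of degree $1\leq k\leq m$ on $m$-dimensional spacetimes of finite type. They proved the first two axioms and showed that $\widehat{\fA}^k(f)$ is injective exactly when $f$ is injective on a group of electric and magnetic charge observables. Locality therefore fails unless $(m,k)=(2,1)$. Together with Benini they later gave a duality-symmetric version \cite{BBSS}, which also violates locality. They remarked there that theories such as differential K-theory would need suitable control over the relevant generalized differential cohomology groups. Related failures of locality are studied in \cite{SDH,FL}, and \cite{BDHS,Benini} prove that quotients do not remove the failure for connections on circle bundles. Recently Janssen, Nava and Rejzner \cite{JNR} carried the construction of \cite{BSS} over to timelike boundaries. All of these algebraic models rest on ordinary cohomology.
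\sk

Our aim is to construct the functor for every generalized cohomology theory and to settle the locality problem for all of them at once. We use no ring structure, orientation or Poincar\'e duality for the cohomology theory, and no finiteness assumption on the spacetime. The main obstacle is the inclusion of 't~Hooft operators. Their commutators with Wilson operators are circle-valued, so they cannot be halved as in the usual Weyl relations, and the obvious cocycle on Cauchy data depends on the Cauchy surface. We solve this by writing down a natural bicharacter on a group of off-shell currents. On the subgroup that has to be divided out, this bicharacter is trivialized by the Maxwell action.
\sk

The paper is arranged as follows. Section \ref{sec:background} introduces our input, a pair of maps of spectra $D\to E\to HV$, and the associated differential cohomology groups. Section \ref{sec:solutions} treats spacelike compact solutions of Maxwell's equations. In Section \ref{sec:heisenberg} we construct a functorial Heisenberg group and show that it has the commutation relations of \cite{FMS} on every Cauchy surface. For $D=0$ and $E=\Sigma^kH\bbZ$ it reproduces \cite{BSS}. In Section \ref{sec:qft} we pass to $C^\ast$-algebras, prove causality and the time-slice axiom (Theorem \ref{theo:axioms}), and compute the kernel of every induced morphism (Theorem \ref{theo:kernel}). We then show that locality is equivalent to
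\begin{equation*}
\pi_iE=0\quad\text{and}\quad \pi_{m-i}(HV/D)=0\qquad\text{for all }\ 0\leq i\leq m-2
\end{equation*}
(Theorem \ref{theo:locality}). In particular, no choice of $D$ and $E$ makes four-dimensional Maxwell theory local. Example \ref{ex:K} shows that K-theory has violations of locality with no counterpart in ordinary cohomology. In Section \ref{sec:quotients} we decide, for integral charges and $D=0$ or $D=E$, when a local quotient exists (Theorem \ref{theo:nogo}). For $\widehat{\fA}^k$ this happens exactly when $k=1$.
\sk

We do not treat twists or self-duality constraints. Our K-theory model is thus the Ramond-Ramond field without a $B$-field and before self-duality is imposed.

\section{\label{sec:background}Generalized differential cohomology}

In this section we fix notation and record the two exact sequences on which our arguments rely.

\subsection{Charge data}

We write $\bbT=U(1)$ and $\ee(a):=\exp(2\pi\mathrm{i}a)$. For an Abelian group $\Gamma$, the group of all homomorphisms $\Gamma\to\bbT$ is denoted by $\Gamma^\star$. A spectrum $Y$ has cohomology groups $Y^n(X)$, and its reduced groups on spheres are $\widetilde{Y}^n(\bbS^i)=\pi_{i-n}Y$. For a closed subset $A$ of a manifold $X$ we set $Y^n_A(X):=Y^n(X,X\setminus A)$. The colimit $Y^n_\cc(X)$ over compact $A$ is covariant for open embeddings, by extension by zero.

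\begin{defi}
Let $V=\bigoplus_{p\in\bbZ}V_p$ be a graded real vector space, where each $V_p$ is finite-dimensional and carries an inner product. Let $HV$ be its Eilenberg-MacLane spectrum, so that $\pi_pHV=V_p$. A {\bf charge datum} is a pair of maps of spectra
\begin{equation}
D\longrightarrow E\longrightarrow HV~.
\end{equation}
It is {\bf integral} if each $\pi_pE$ is finitely generated and each $\pi_pE\otimes\bbR\to V_p$ is bijective. The cofibre of a map $Y\to HV$ is denoted by $Q_Y$, and we abbreviate $Q:=Q_D=HV/D$.
\end{defi}

\begin{ex}
Every spectrum $E$ with finitely generated homotopy groups gives two integral charge data with $V=\pi_\ast E\otimes\bbR$, namely $D=0$ and $D=E$. In the first case $Q=HV$, and in the second $Q$ represents $E$-cohomology with coefficients in $\bbR/\bbZ$. The basic examples are $E=\Sigma^kH\bbZ$ and $E=\Sigma^rKU$.
\end{ex}

From now on a charge datum is fixed. It need not be integral unless we say so.

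\subsection{Differential cohomology with supports}

Set $\Omega^n_V(X):=\bigoplus_p\Omega^{p+n}(X)\otimes V_p$. The complex $\Omega_V(X)$ computes $HV^\ast(X)$. Further subscripts $\dd$, $A$ and $\cc$ indicate closed forms, support in $A$ and compact support. For a map $Y\to HV$, the Hopkins-Singer construction in the form of \cite[Section 4.4]{BNV} is the homotopy pull-back
\begin{equation}\label{eqn:pullback}
\widehat{\mathcal{Y}}(X):=\mathrm{Map}(X_+,Y)\times_{H(\Omega_V(X))}H\big(\Omega_V^{\geq0}(X)\big)~.
\end{equation}
Let $\hY_A(X)$ be $\pi_0$ of the fibre of $\widehat{\mathcal{Y}}(X)\to\widehat{\mathcal{Y}}(X\setminus A)$, and let $\hY(X):=\hY_X(X)$. For $Y=\Sigma^kH\bbZ$ and $V=V_k=\bbR$, the group $\hY(X)$ is the ordinary differential cohomology group $\widehat{H}^k(X;\bbZ)$.

\begin{lem}
There are exact sequences, natural in $(X,X\setminus A)$ and in $Y$,
\begin{gather}
0\longrightarrow (Q_Y)^{-1}_A(X)\xrightarrow{\ \kappa\ }\hY_A(X)\xrightarrow{\Curv}\Omega^0_{V,\dd,A}(X)\longrightarrow (Q_Y)^0_A(X)~,\label{eqn:flat}\\
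Y^{-1}(X)\longrightarrow\Omega^{-1}_V(X)/\dd\Omega^{-2}_V(X)\xrightarrow{\ \iota\ }\hY(X)\xrightarrow{\Char}Y^0(X)\longrightarrow0~,\label{eqn:char}
\end{gather}
with $\Curv\circ\iota=\dd$. If $O\subseteq X$ is open and contains $A$, then $\hY_A(X)\to\hY_A(O)$ is bijective.
\end{lem}
\begin{proof}
The two projections of (\ref{eqn:pullback}) have fibres $\Sigma^{-1}\mathrm{Map}(X_+,Q_Y)$ and $\Sigma^{-1}H(\Omega_V/\Omega_V^{\geq0})$. The fibre of $H(\Omega_V^{\geq0}(X))\to H(\Omega_V^{\geq0}(X\setminus A))$ has $\pi_1=0$ and $\pi_0=\Omega^0_{V,\dd,A}(X)$. Both sequences are therefore parts of long exact homotopy sequences. The last claim follows from (\ref{eqn:flat}), excision and the five lemma.
\end{proof}

The colimit $\hY_\cc(X)$ over compact $A$ thus also admits extension by zero. For $s\in\hD_A(X)$ we write $\bar s$ for its image in $\hE(X)$. This image has the same curvature as $s$ and restricts to zero on $X\setminus A$.

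\section{\label{sec:solutions}Spacelike compact solutions}

We now impose Maxwell's equations on $\hD$. The method of this section is the one used for ordinary cohomology in \cite[Sections 2 and 3]{BBSS}.

\begin{defi}
A {\bf spacetime} is an oriented, time-oriented, globally hyperbolic Lorentzian manifold of dimension $m\geq2$. It may be disconnected and of infinite type. Spacetimes are the objects of the category $\Loc$. Its morphisms are the isometric embeddings which preserve both orientations and have open, causally convex image.
\end{defi}

We regard morphisms $f:M\to N$ as inclusions. Cauchy surfaces are always smooth and spacelike, hence acausal, and $J(L):=J^+(L)\cup J^-(L)$. We use three geometric facts.
\begin{itemize}
\item[(G1)] A spacetime $M$ has a Cauchy surface, and $M\simeq\bbR\times\Sigma$ for each Cauchy surface $\Sigma$ \cite[Theorem 1.2]{BS}. For compact $L\subseteq M$ the sets $J^\pm(L)\cap J^\mp(\Sigma)$ and $K=J(L)\cap\Sigma$ are compact, and $J(L)\subseteq J(K)$. For any compact $K\subseteq\Sigma$, the set $M\setminus J(K)$ has the Cauchy surface $\Sigma\setminus K$.
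\item[(G2)] Let $M\to N$ be a morphism and $K$ a compact subset of a Cauchy surface $\Sigma$ of $M$. Then some neighborhood of $K$ in $\Sigma$ lies in a Cauchy surface of $N$. This holds because a compact, acausal, spacelike hypersurface with boundary, connected or not, extends to a Cauchy surface \cite[Theorem 1.1 and end of Section 4]{BS}.
\item[(G3)] In the same situation, $J_M(L)\subseteq J_M(K)$ implies $J_N(L)\subseteq J_N(K)$. Indeed, an inextendible causal curve of $N$ through $L$ intersects $M$ in an inextendible causal curve of $M$, which meets $J_M(L)\cap\Sigma\subseteq K$.
\end{itemize}

Wedge products of $V$-valued forms are contracted with the inner product of $V$. We put $\ip{\alpha}{\beta}:=\int_M\alpha\wedge\ast\beta$. The formal adjoint $\delta$ of $\dd$ satisfies
\begin{equation}\label{eqn:stokes}
\dd(\eta\wedge\ast F)=\dd\eta\wedge\ast F-\eta\wedge\ast\,\delta F~.
\end{equation}
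A form is called {\it retarded}, {\it advanced} or {\it spacelike compact} if it is supported in $J^+(L)$, $J^-(L)$ or $J(L)$, respectively, for some compact $L$. The supports of a retarded and an advanced form have compact intersection. By a cutoff in time, each spacelike compact form is the difference of a retarded and an advanced form.
\sk

The operator $\square=\delta\dd+\dd\delta$ has inverses $G^+$ on retarded forms and $G^-$ on advanced forms \cite{BGP,Baer}. These preserve support in $J^\pm(L)$, commute with $\dd$ and $\delta$, and are formal adjoints of each other. On forms with compact support in $M\subseteq N$ one has $(G_N^\pm\alpha)|_M=G_M^\pm\alpha$. We put $G:=G^+-G^-$. Finally, the Cauchy problem for the field strength is well-posed \cite[Theorem 2.5]{BBSS}. That is, $F\mapsto(F|_\Sigma,(\ast F)|_\Sigma)$ is a bijection from the closed and coclosed forms on $M$ onto pairs of closed forms on $\Sigma$, and data supported in $K$ give a solution supported in $J(K)$. Here $|_\Sigma$ denotes pull-back.
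\sk

For compact $L\subseteq M$ define
\begin{equation}
\fS_L(M):=\big\{s\in\hD_{J(L)}(M)\ :\ \delta\,\Curv(s)=0\big\}~,
\end{equation}
and let $\fS(M)$ be the colimit over the sets $J(L)$. Let $Z(\Sigma)$ denote the space of closed forms in $\bigoplus_p\Omega^{m-p}(\Sigma)\otimes V_p$.

\begin{lem}\label{lem:cauchy}
For a compact subset $K$ of a Cauchy surface $\Sigma$, the map $s\mapsto\big(s|_\Sigma,(\ast\,\Curv(s))|_\Sigma\big)$ is an isomorphism $\fS_K(M)\to\hD_K(\Sigma)\oplus Z_K(\Sigma)$. Hence $\fS(M)\simeq\hD_\cc(\Sigma)\oplus Z_\cc(\Sigma)$.
\end{lem}
\begin{proof}
Let $\mathcal{M}_K$ consist of the closed and coclosed forms in $\Omega^0_V(M)$ supported in $J(K)$. By (\ref{eqn:flat}) there is a commutative diagram with exact rows
\begin{equation*}
\xymatrix@C=1.4em{
0\ar[r]&Q^{-1}_{J(K)}(M)\ar[r]\ar[d]&\fS_K(M)\ar[r]\ar[d]&\mathcal{M}_K\ar[r]\ar[d]&Q^0_{J(K)}(M)\ar[d]\\
0\ar[r]&Q^{-1}_K(\Sigma)\ar[r]&\hD_K(\Sigma)\oplus Z_K(\Sigma)\ar[r]&\Omega^0_{V,\dd,K}(\Sigma)\oplus Z_K(\Sigma)\ar[r]&Q^0_K(\Sigma)
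}
\end{equation*}
The outer vertical arrows are bijective, because $\Sigma\to M$ and $\Sigma\setminus K\to M\setminus J(K)$ are homotopy equivalences. The third is bijective by well-posedness. The five lemma gives the first claim. The second follows since the sets $J(K)$ are cofinal by (G1).
\end{proof}

\begin{lem}\label{lem:push}
The groups $\fS(M)$ form a covariant functor on $\Loc$. If $f:M\to N$ is a morphism and $s\in\fS_K(M)$, with $K$ in a Cauchy surface of $M$, then $f_\ast s$ is the unique element of $\fS_K(N)$ that restricts to $s$.
\end{lem}
\begin{proof}
By (G2), some open neighborhood $O$ of $K$ in a Cauchy surface of $M$ also lies in a Cauchy surface of $N$. Lemma \ref{lem:cauchy} and excision identify both $\fS_K(N)$ and $\fS_K(M)$ with $\hD_K(O)\oplus Z_K(O)$. So the restriction $\fS_K(N)\to\fS_K(M)$ is bijective. By (G3) the inverses are compatible with all inclusions $J_M(K)\subseteq J_M(K')$, also when $K$ and $K'$ lie in different Cauchy surfaces. They therefore define $f_\ast$ on the colimit. Since $K$ lies in a Cauchy surface of $N$, functoriality follows from that of restriction.
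\end{proof}

\section{\label{sec:heisenberg}Heisenberg group functors}

Wilson operators are labeled by characters of $\hE(M)$, and 't~Hooft operators by the solutions $s\in\fS(M)$ by which they shift the field. In this section we combine them into one group without choosing a Cauchy surface.

\subsection{Covariant construction}

Following \cite{HLZ,BSS}, we call a character $w$ of $\hE(M)$ {\it smooth} if there is $a_w\in\Omega^{-1}_{V,\cc}(M)$ with $w(\iota[\eta])=\ee(\ip{a_w}{\eta})$ for all $\eta$. The form $a_w$ is unique, and it is coclosed because $\iota$ annihilates exact forms. Smooth characters form a group $\hE(M)^\star_\infty$, which we write additively. Each $\varphi\in\Omega^0_{V,\cc}(M)$ gives the smooth character $\Curv^\star\varphi:h\mapsto\ee(\ip{\varphi}{\Curv(h)})$, whose form is $\delta\varphi$.

\begin{defi}
The {\bf group of currents} $\fP(M)$ consists of the triples
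\begin{equation*}
x=(s,w,j)\ \in\ \fS(M)\oplus\hE(M)^\star_\infty\oplus\Omega^1_{V,\dd,\cc}(M)
\end{equation*}
which satisfy
\begin{equation}\label{eqn:constraint}
\Curv(s)=F_x^+-F_x^-~,\qquad\text{where}\quad F_x^\pm:=G^\pm(\dd a_w+\delta j)~.
\end{equation}
\end{defi}

The forms $F_x^\pm$ are the retarded and advanced fields of the electric current $a_w$ and the magnetic current $j$, that is,
\begin{equation}\label{eqn:sources}
\delta F_x^\pm=a_w~,\qquad\dd F_x^\pm=j~.
\end{equation}
They are the only retarded and advanced solutions of (\ref{eqn:sources}), since these equations imply $\square F_x^\pm=\dd a_w+\delta j$. Define a homomorphism $n:\Omega^0_{V,\cc}(M)\to\fP(M)$ and a bicharacter $b$ on $\fP(M)$ by
\begin{equation}
n(\varphi):=(0,\Curv^\star\varphi,\dd\varphi)~,\qquad b(x,x'):=w(\bar s')\ \ee\big(\ip{F_x^+}{F_{x'}^-}\big)~.
\end{equation}
We have $F^\pm_{n(\varphi)}=\varphi$, so $n$ is injective. From (\ref{eqn:constraint}) we obtain the key identity
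\begin{equation}\label{eqn:key}
b\big(n(\varphi),x\big)=\ee\big(\ip{\varphi}{F_x^+-F_x^-}+\ip{\varphi}{F_x^-}\big)=\ee\big(\ip{\varphi}{F_x^+}\big)=b\big(x,n(\varphi)\big)~.
\end{equation}
Make $\bbT\times\fP(M)$ into a group by $(c,x)\,(c',x'):=\big(c\,c'\,b(x,x')^{-1},x+x'\big)$. By (\ref{eqn:key}) the elements
\begin{equation}
\tilde n(\varphi):=\big(\ee(-\tfrac12\ip{\varphi}{\varphi}),\,n(\varphi)\big)
\end{equation}
are central. Moreover $b(n(\varphi),n(\psi))=\ee(\ip{\varphi}{\psi})$, which shows that $\tilde n$ is a homomorphism. Its image meets $\bbT$ trivially because $n$ is injective.

\begin{defi}
The {\bf Heisenberg group} of $M$ is $\fH(M):=(\bbT\times\fP(M))/\mathrm{Im}\,\tilde n$. It is a central extension of $\fG(M):=\fP(M)/\mathrm{Im}\,n$ by $\bbT$. We write $U(x)$ for the class of $(1,x)$, so that
\begin{equation}\label{eqn:commutator}
U(x)\,U(x')=\sigma(x,x')\,U(x')\,U(x)~,\qquad\sigma(x,x'):=b(x',x)\,b(x,x')^{-1}~.
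\end{equation}
\end{defi}

\begin{propo}
For a morphism $f:M\to N$ set $f_\ast(s,w,j):=(f_\ast s,w\circ f^\ast,j)$, with $j$ extended by zero. This makes $\fP$, $\fG$ and $\fH$ into covariant functors on $\Loc$.
\end{propo}
\begin{proof}
The character $w\circ f^\ast$ is smooth, and its form is $a_w$ extended by zero. To verify (\ref{eqn:constraint}), choose a compact $L$ that contains the supports of $a_w$ and $j$ and for which $s$ is represented in $\fS_L(M)$. Let $K=J_M(L)\cap\Sigma$ for a Cauchy surface $\Sigma$ of $M$. The forms $\Curv(f_\ast s)$ and $G_N(\dd a_w+\delta j)$ are closed and coclosed, agree on $M$, and are supported in $J_N(K)$ by (G3). They have the same data on a Cauchy surface of $N$ containing $K$, so they are equal.

Clearly $f_\ast$ commutes with $n$ and respects composition. The first factor of $b$ is preserved because $f_\ast s'$ restricts to $s'$. The second is preserved because $J_N^+(L)\cap J_N^-(L')\subseteq M$ for all $L,L'\subseteq M$.
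\end{proof}

\subsection{Cauchy data}

Let $\Sigma$ be a Cauchy surface of $M$, oriented as the boundary of $J^+(\Sigma)$. Let $\hE(\Sigma)^\star_\infty$ be the group of characters $v$ of $\hE(\Sigma)$ such that $v(\iota[\eta])=\ee(\int_\Sigma\eta\wedge z_v)$ for some, necessarily unique, $z_v\in Z_\cc(\Sigma)$. For $x\in\fP(M)$ let $\varphi_{x,\Sigma}$ be the piecewise smooth form that equals $F_x^+$ in the past of $\Sigma$ and $F_x^-$ in the future of $\Sigma$. Its support is compact by (G1).

\begin{theo}\label{theo:cauchydata}
For each $x=(s,w,j)\in\fP(M)$ there is a unique $v_x\in\hE(\Sigma)^\star_\infty$ such that
\begin{equation}\label{eqn:vx}
w(h)=v_x(h|_\Sigma)\ \ee\big(\ip{\varphi_{x,\Sigma}}{\Curv(h)}\big)\qquad\text{for all }h\in\hE(M)~.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\Theta_\Sigma:[x]\mapsto(s|_\Sigma,v_x)$ is an isomorphism $\fG(M)\to\hD_\cc(\Sigma)\oplus\hE(\Sigma)^\star_\infty$.
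\item[(ii)] If $\Theta_\Sigma[x]=(t,v)$ and $\Theta_\Sigma[x']=(t',v')$, then $\sigma(x,x')=v'(\bar t\,)\,v(\bar t\,')^{-1}$.
\item[(iii)] If $f:M\to N$ maps $\Sigma$ into a Cauchy surface $\Sigma'$ of $N$, then $\Theta_{\Sigma'}\circ\fG(f)\circ\Theta_\Sigma^{-1}$ extends $t$ by zero and composes $v$ with the restriction $\hE(\Sigma')\to\hE(\Sigma)$.
\end{itemize}
\end{theo}
\begin{proof}
Integrating (\ref{eqn:stokes}) over $J^-(\Sigma)$ and over $J^+(\Sigma)$, and using (\ref{eqn:sources}), gives
\begin{equation}\label{eqn:green}
\ip{\varphi_{x,\Sigma}}{\dd\eta}=\ip{a_w}{\eta}-\int_\Sigma\eta\wedge\ast(F_x^+-F_x^-)~.
\end{equation}
So the character $\tilde w(h):=w(h)\,\ee(-\ip{\varphi_{x,\Sigma}}{\Curv(h)})$ satisfies $\tilde w(\iota[\eta])=\ee(\int_\Sigma\eta\wedge\ast\,\Curv(s))$. The restriction $\hE(M)\to\hE(\Sigma)$ is split by the projection $\mathrm{pr}:M\to\Sigma$. If $h|_\Sigma=0$, then $\Char(h)=0$, so $h=\iota[\eta]$ for some $\eta$. Hence $h=h-\mathrm{pr}^\ast(h|_\Sigma)=\iota[\eta-\mathrm{pr}^\ast(\eta|_\Sigma)]$ and $\tilde w(h)=1$. Thus $\tilde w$ descends to a unique character $v_x$ of $\hE(\Sigma)$, and
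\begin{equation}\label{eqn:zv}
z_{v_x}=(\ast\,\Curv(s))|_\Sigma~.
\end{equation}

(i) For $x=n(\varphi)$ we have $\varphi_{x,\Sigma}=\varphi$, so $v_x$ is trivial and $\Theta_\Sigma$ is well-defined. Suppose that $\Theta_\Sigma[x]=0$. Then $s=0$ by (\ref{eqn:zv}) and Lemma \ref{lem:cauchy}. The form $\varphi:=F_x^+=F_x^-$ is then smooth with compact support, and $x=n(\varphi)$ by (\ref{eqn:sources}) and (\ref{eqn:vx}). This proves injectivity.

Given $(t,v)$, let $s$ be the solution with data $(t,z_v)$. Write $\Curv(s)=F^+-F^-$ with $F^+$ retarded and $F^-$ advanced. Then $a:=\delta F^+=\delta F^-$ and $j:=\dd F^+=\dd F^-$ have compact support. Define $w$ by the right-hand side of (\ref{eqn:vx}), formed from $v$ and $F^\pm$. The computation (\ref{eqn:green}) shows that $w$ is smooth with $a_w=a$. So $x=(s,w,j)$ has $F_x^\pm=F^\pm$, lies in $\fP(M)$ and is mapped to $(t,v)$.

(ii) By (\ref{eqn:vx}), $b(x,x')=v(\bar t\,')\,\ee(R)$ with $R=\ip{\varphi_{x,\Sigma}}{F_{x'}^+-F_{x'}^-}+\ip{F_x^+}{F_{x'}^-}$. Splitting the integrals at $\Sigma$ gives
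\begin{equation*}
R=\int_{J^-(\Sigma)}F_x^+\wedge\ast F_{x'}^+\ +\int_{J^+(\Sigma)}\big(F_x^-\wedge\ast F_{x'}^++F_x^+\wedge\ast F_{x'}^--F_x^-\wedge\ast F_{x'}^-\big)~.
\end{equation*}
This is symmetric in $x$ and $x'$, so it cancels in $\sigma$.

(iii) The claim about $t$ follows from Lemma \ref{lem:push}. An inextendible causal curve of $N$ through a compact $L\subseteq M$ meets $\Sigma$, and it meets $\Sigma'$ only once. By causal convexity, $J_N^\pm(L)\cap J_N^\mp(\Sigma')\subseteq M$. Hence $\varphi_{f_\ast x,\Sigma'}$ is $\varphi_{x,\Sigma}$ extended by zero, and the claim about $v$ follows from (\ref{eqn:vx}).
\end{proof}

\begin{rem}
For $D=E$, part (ii) is the commutation relation between translations and characters on which \cite{FMS} is based. Let $D=E=\Sigma^kH\bbZ$ and let $\Sigma$ be of finite type. Then the duality theorem of \cite{BBSS2} identifies $\fG(M)$ with $\widehat H^k_\cc(\Sigma;\bbZ)\oplus\widehat H^{m-k}_\cc(\Sigma;\bbZ)$, which is the Abelian group underlying the model of \cite{BBSS}. We shall not use this identification.
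\end{rem}

\subsection{The case $D=0$}

For $D=0$ the construction reduces to Weyl relations for the Peierls bracket.

\begin{propo}\label{propo:Dzero}
If $D=0$, there is a natural isomorphism $\fG(M)\simeq\hE(M)^\star_\infty/\Curv^\star\big(\dd\Omega^{-1}_{V,\cc}(M)\big)$. There is also a natural section $W:\fG(M)\to\fH(M)$ with
\begin{equation}\label{eqn:weyl}
W(w)\,W(w')=\ee\big(-\tfrac12\ip{a_w}{Ga_{w'}}\big)\,W(w+w')~.
\end{equation}
\end{propo}
\begin{proof}
For $D=0$ the spectrum (\ref{eqn:pullback}) is $\Sigma^{-1}H(\Omega_V/\Omega_V^{\geq0})$. Each $J(L)$ lies in the interior of some $J(L')$, so $\Omega_V(M)\to\mathrm{colim}_L\,\Omega_V(M\setminus J(L))$ is surjective. Its kernel is the complex $\Omega_{V,\mathrm{sc}}(M)$ of spacelike compact forms. Therefore $\fS(M)$ consists of the classes $s=[\alpha]\in\Omega^{-1}_{V,\mathrm{sc}}(M)/\dd\Omega^{-2}_{V,\mathrm{sc}}(M)$ with $\delta\dd\alpha=0$, and $\bar s=\iota[\alpha]$. Consider the homomorphism $w\mapsto x(w):=([Ga_w],w,0)$, which is natural by Lemma \ref{lem:push}.

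It maps onto $\fG(M)$. Given $x=([\alpha],w,j)$, split $\alpha=\alpha^+-\alpha^-$ into retarded and advanced parts. The form $\varphi:=F_x^+-\dd\alpha^+=F_x^--\dd\alpha^-$ has compact support. After subtracting $n(\varphi)$ we may assume $F_x^\pm=\dd\alpha^\pm$. Then $j=0$ and $G^\pm a_w=G^\pm\delta\dd\alpha^\pm=\alpha^\pm-\dd G^\pm\delta\alpha^\pm$. Hence $[Ga_w]=[\alpha]$ and $x=x(w)$.

To find the kernel, note that $G\delta\dd\rho=-\dd G\delta\rho$ gives $x(\Curv^\star\dd\rho)=n(\dd\rho)$ for compactly supported $\rho$. Conversely, let $x(w)=n(\varphi)$. Then $w=\Curv^\star\varphi$, $\dd\varphi=0$ and $G\delta\varphi=\dd(\xi^+-\xi^-)$, with $\xi^+$ retarded and $\xi^-$ advanced. The form $\rho:=G^+\delta\varphi-\dd\xi^+=G^-\delta\varphi-\dd\xi^-$ has compact support, and $\dd\rho=G^+\square\varphi=\varphi$.

Finally, $\ip{\dd G^+a_w}{\dd G^-a_{w'}}=\ip{a_w}{G^-a_{w'}}$ gives $b(x(w),x(w'))=\ee(\ip{a_w}{G^+a_{w'}})$. Hence
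\begin{equation*}
W(w):=\ee\big(-\tfrac12\ip{a_w}{G^+a_w}\big)\,U(x(w))
\end{equation*}
satisfies (\ref{eqn:weyl}). For $w=\Curv^\star\dd\rho$ we have $\ip{a_w}{G^+a_w}=\ip{\dd\rho}{\dd\rho}$, so $W(w)=1$. We also have $\ip{a_w}{Ga_{w'}}=0$ for all $w'$. Thus $W$ descends to the quotient.
\end{proof}

\section{\label{sec:qft}Quantum field theory}

Let $H$ be a central extension of an Abelian group by $\bbT$, regarded as a discrete group. We write $C^\ast_\bbT(H)$ for the $C^\ast$-algebra which is universal for those unitary representations of $H$ in which each $c\in\bbT$ acts as the scalar $c$. The representation induced from $\bbT$ is of this kind and is faithful on $H$. So $C^\ast_\bbT(H)$ is non-zero and contains $H$.

\begin{defi}
The {\bf quantum field theory functor} of the charge datum is $\fA:=C^\ast_\bbT\circ\fH$, from $\Loc$ to the category of unital $C^\ast$-algebras and unital $\ast$-homomorphisms.
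\end{defi}

\begin{rem}\label{rem:BSS}
Take $D=0$, $E=\Sigma^kH\bbZ$ and $V=V_k=\bbR$, with $2\pi\lambda$ times the standard inner product. For $M$ of finite type, the quotient in Proposition \ref{propo:Dzero} is the on-shell group of \cite[Proposition 5.6 and Definition 5.7]{BSS}. The phase in (\ref{eqn:weyl}) is $\exp(-\mathrm{i}\widehat\tau/2)$, where $\widehat\tau$ is the presymplectic structure of \cite{BSS} with coupling constant $\lambda$. The CCR-algebra used there carries the universal norm \cite[Appendix A]{BDHS}. So $\fA$ restricts to $\widehat{\fA}^k$ on spacetimes of finite type. All counterexamples below are of finite type, so our theorems also hold on that subcategory.
\end{rem}

We first check the two axioms of \cite{BFV} that hold for every charge datum.

\begin{theo}\label{theo:axioms}
The functor $\fA$ has the following properties.
\begin{itemize}
\item[(i)] Causality: If $f_1:M_1\to N$ and $f_2:M_2\to N$ have causally disjoint images, then the images of $\fA(f_1)$ and $\fA(f_2)$ commute.
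\item[(ii)] Time-slice: If the image of $f:M\to N$ contains a Cauchy surface of $N$, then $\fA(f)$ is an isomorphism.
\end{itemize}
\end{theo}
\begin{proof}
(i) Let $x_1\in\fP(M_1)$ and $x_2\in\fP(M_2)$. The class $f_{2\ast}s_2$ is supported in $J_N(K)$ for some compact $K\subseteq M_2$, so it restricts to zero on $M_1$. Also $J_N^+(M_1)\cap J_N^-(M_2)=\emptyset$. Hence $b(f_{1\ast}x_1,f_{2\ast}x_2)=1$, and the same holds with the indices exchanged. The generators therefore commute by (\ref{eqn:commutator}).

(ii) Every inextendible causal curve of $N$ meets $M$, so each Cauchy surface of $M$ is one of $N$. By Theorem \ref{theo:cauchydata}, $\fG(f)$ is bijective. Then so are $\fH(f)$ and $\fA(f)$.
\end{proof}

\subsection{Kernels}

The failure of injectivity is controlled by the purely topological covariant functor
\begin{equation}
\Charge(M):=Q^0_\cc(M)\oplus E^0(M)^\star~,
\end{equation}
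whose summands label electric and magnetic flux observables. In the situation of Remark \ref{rem:BSS} the first summand is $H^k_\cc(M;\bbR)$, and $\Charge$ is the functor of the same name in \cite{BSS}.

\begin{lem}\label{lem:top}
There is a natural monomorphism $\Top:\Charge(M)\to\fP(M)$ whose image is the set of $x$ with $F_x^+=F_x^-=0$. In particular, this image meets $\mathrm{Im}\,n$ trivially.
\end{lem}
\begin{proof}
By (\ref{eqn:constraint}) and (\ref{eqn:sources}), the triples in question are the $(s,w,0)$ with $\Curv(s)=0$ and $a_w=0$. By (\ref{eqn:char}), $w=\phi\circ\Char$ for a unique $\phi\in E^0(M)^\star$. By (\ref{eqn:flat}), the possible $s$ form the group $\mathrm{colim}_L\,Q^{-1}_{J(L)}(M)$.

For compact $L$, the open set $M\setminus J^\pm(L)$ is causally convex and contains a Cauchy surface of $M$. Its inclusion is thus a homotopy equivalence, and $Q^\ast_{J^\pm(L)}(M)=0$. It follows that the Mayer-Vietoris boundary map
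\begin{equation*}
\partial:Q^{-1}_{J(L)}(M)\longrightarrow Q^0_{J^+(L)\cap J^-(L)}(M)
\end{equation*}
is bijective. The sets $J^+(L)\cap J^-(L)$ are cofinal among compact sets, so we may define $\Top(u,\phi):=(\kappa\,\partial^{-1}u,\phi\circ\Char,0)$.

Naturality in $\phi$ is clear. For $u$ we may take $L=K$ inside a Cauchy surface, so that $J^+(K)\cap J^-(K)=K$ both in $M$ and in $N$. The push-forwards on $\fS_K$ and on $Q^0_K$ are both inverse to restriction from $N$ to $M$. Since $\kappa$ and $\partial$ commute with restriction, $\Top$ is natural.
\end{proof}

For these triples $\varphi_{x,\Sigma}=0$. Hence $\Theta_\Sigma\circ\Top$ induces an isomorphism
\begin{equation}\label{eqn:chargeSigma}
\Charge(M)\simeq Q^{-1}_\cc(\Sigma)\oplus E^0(\Sigma)^\star~,
\end{equation}
where $(u,\phi)$ on the right stands for the Cauchy data $(\kappa u,\phi\circ\Char)$. It is compatible with the morphisms in Theorem \ref{theo:cauchydata}(iii). By Theorem \ref{theo:cauchydata}(ii), the commutator of an electric and a magnetic flux is $\phi(\Char(\overline{\kappa u}))$. For $D=E$ this is the flux uncertainty relation of \cite{FMS}, here without compactness of $\Sigma$.

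\begin{theo}\label{theo:kernel}
For every morphism $f:M\to N$, the kernel of $\fA(f)$ is the closed ideal generated by the central elements
\begin{equation}\label{eqn:generators}
U(\Top(q))-1~,\qquad q\in\Ker\,\Charge(f)~.
\end{equation}
The morphism $\fA(f)$ is injective if and only if $Q^0_\cc(M)\to Q^0_\cc(N)$ is injective and $E^0(N)\to E^0(M)$ is surjective.
\end{theo}
\begin{proof}
Let $x=(s,w,j)$ represent an element of $\Ker\,\fG(f)$. Then $f_\ast s=0$, and restriction to $M$ gives $\Curv(s)=0$. So $\varphi:=F_x^+=F_x^-$ has compact support, and $x-n(\varphi)=\Top(q)$ for a unique $q$. Now $\Top(f_\ast q)\in\mathrm{Im}\,n$ forces $f_\ast q=0$ by Lemma \ref{lem:top}. Conversely, $f_\ast q=0$ implies that $\fH(f)$ maps $U(\Top(q))$ to $1$. Since $\fH(f)$ is the identity on $\bbT$, its kernel $\mathcal{R}$ consists exactly of these elements. They are central, because their commutators with $\fH(M)$ lie in $\mathcal{R}\cap\bbT=\{1\}$.

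By the universal property, the quotient of $\fA(M)$ by the ideal generated by (\ref{eqn:generators}) is $C^\ast_\bbT(H)$, where $H=\fH(M)/\mathcal{R}$ is a subgroup of $\fH(N)$. Take a representation of $H$ in which $\bbT$ acts by the standard scalars, and induce it to $\fH(N)$. The central subgroup $\bbT$ still acts by these scalars, and the restriction to $H$ contains the original representation. Thus $C^\ast_\bbT(H)\to\fA(N)$ is isometric, which proves the first statement.

The element (\ref{eqn:generators}) is non-zero for $q\neq0$. So $\fA(f)$ is injective exactly when $\Charge(f)$ is. Finally, the kernel of $E^0(M)^\star\to E^0(N)^\star$ is the character group of the cokernel of $E^0(N)\to E^0(M)$, and characters separate points.
\end{proof}

\subsection{The locality axiom}

It turns out that $m-1$ embeddings suffice to test locality. They are bounded versions of those in \cite[Example 6.9]{BSS}. For $0\leq i\leq m-2$, let $T_i\subseteq\bbR^{m-1}$ be the open tube of radius $\frac12$ around the unit sphere $\bbS^i\subseteq\bbR^{i+1}\subseteq\bbR^{m-1}$. Thus $T_i\simeq\bbS^i\times B^{m-1-i}$, with $B^{m-1-i}$ an open ball. Its Cauchy development in Minkowski space is
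\begin{equation}\label{eqn:Mi}
M_i=\big\{(\tau,y)\in\bbR\times T_i\ :\ |\tau|<\mathrm{dist}(y,\partial T_i)\big\}~.
\end{equation}
Let $f_i:M_i\to\bbR^m$ be the inclusion.

\begin{lem}\label{lem:test}
We have $\Ker\,\Charge(f_i)\simeq\pi_{m-i}Q\oplus(\pi_iE)^\star$. In terms of (\ref{eqn:chargeSigma}), the isomorphism restricts $u\in Q_\cc^{-1}(T_i)$ to $\mathrm{pt}\times B^{m-1-i}$ and restricts $\phi$ to $\widetilde E^0(\bbS^i)=\pi_iE$.
\end{lem}
\begin{proof}
The image of $E^0(\bbR^{m-1})$ in $E^0(T_i)=\pi_0E\oplus\pi_iE$ is the first summand. This gives the claim about $\phi$. The complement $O$ of $\mathrm{pt}\times B^{m-1-i}$ in $T_i$ is diffeomorphic to $\bbR^{m-1}$. The proper projection $T_i\to B^{m-1-i}$ splits the long exact sequence of this decomposition, so that
\begin{equation*}
0\longrightarrow Q_\cc^{-1}(O)\longrightarrow Q_\cc^{-1}(T_i)\longrightarrow Q_\cc^{-1}(B^{m-1-i})=\pi_{m-i}Q\longrightarrow0
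\end{equation*}
is exact. The map $Q^{-1}_\cc(O)\to Q^{-1}_\cc(\bbR^{m-1})$ is bijective, since it is induced by a map of spheres of degree one. Hence the kernel of $Q^{-1}_\cc(T_i)\to Q^{-1}_\cc(\bbR^{m-1})$ is a complement of $Q^{-1}_\cc(O)$.
\end{proof}

\begin{theo}\label{theo:locality}
The functor $\fA$ satisfies the locality axiom on $\Loc$ if and only if
\begin{equation}\label{eqn:condition}
\pi_iE=0\qquad\text{and}\qquad\pi_{m-i}Q=0
\end{equation}
for all $0\leq i\leq m-2$. It satisfies the axiom on the subcategory of connected spacetimes if and only if (\ref{eqn:condition}) holds for all $1\leq i\leq m-2$.
\end{theo}
\begin{proof}
Necessity follows from Theorem \ref{theo:kernel} and Lemma \ref{lem:test}, since $M_i$ is connected for $i\geq1$. For sufficiency, let $f:M\to N$ be a morphism and $\Sigma$ a Cauchy surface of $M$. Write $M=M'\sqcup M''$, where $M'$ is the union of the components whose intersection with $\Sigma$ is compact.

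By (G2), any finite union of compact components of $\Sigma$ lies in a Cauchy surface of $N$, where it is open and closed. So each compact component is a Cauchy surface of a component of $N$, and different ones belong to different components. Let $N'$ be the union of these components of $N$. By (\ref{eqn:chargeSigma}), $f$ maps $\Charge(M')$ isomorphically onto the direct summand $\Charge(N')$ of $\Charge(N)$.

The manifold $M''$ is homotopy equivalent to an $(m-1)$-manifold without compact components, hence to a complex of dimension at most $m-2$. So for every Abelian group $\Gamma$, the group $H^a(M'';\Gamma)$ vanishes unless $0\leq a\leq m-2$. Likewise $H^a_\cc(M'';\Gamma)\simeq H_{m-a}(M'';\Gamma)$ vanishes unless $2\leq a\leq m$. For a spacetime $X$, consider the Atiyah-Hirzebruch spectral sequences for $E^\ast(X)$ and $Q^\ast_\cc(X)$, the second being the colimit of the relative ones. They converge because $X$ is finite-dimensional. Their entries of total degree zero are
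\begin{equation}\label{eqn:entries}
H^a(X;\pi_aE)\qquad\text{and}\qquad H^a_\cc(X;\pi_aQ)~.
\end{equation}
If (\ref{eqn:condition}) holds for $0\leq i\leq m-2$, all of these vanish for $X=M''$. Then $\Charge(M'')=0$ and $\Charge(f)$ is injective.

Now let $M$ and $N$ be connected, and assume (\ref{eqn:condition}) only for $1\leq i\leq m-2$. The case $M=M'$ has been treated, so let $M=M''$. The only possible non-zero entries (\ref{eqn:entries}) for $M$ are $H^0(M;\pi_0E)$ and $H^m_\cc(M;\pi_mQ)$. Hence $E^0(M)$ is pulled back from a point, so $E^0(N)\to E^0(M)$ is surjective. Also $Q^0_\cc(B)\to Q^0_\cc(M)$ is surjective for a coordinate ball $B\subseteq M$.

It remains to see that $Q^0_\cc(B)=\pi_mQ\to Q^0_\cc(N)$ is injective. Since $N$ is connected and oriented, $H^m_\cc(B;\pi_mQ)\to H^m_\cc(N;\pi_mQ)$ is bijective. Differentials into this entry start from subquotients of $H^a_\cc(N;\pi_{a+1}Q)$ with $0\leq a\leq m-2$. These groups vanish by hypothesis for $a\geq1$, and by non-compactness of $N$ for $a=0$. So $\Charge(f)$ is injective in this case too, and Theorem \ref{theo:kernel} completes the proof.
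\end{proof}

For $D=0$ and $E=\Sigma^kH\bbZ$ with $1\leq k\leq m$, the criterion reads $m-1\leq k\leq1$. This recovers the exceptional case $(m,k)=(2,1)$ of \cite{BSS}. The next statement shows how little can be gained by changing the cohomology theory.

\begin{cor}
\begin{itemize}
\item[(i)] If $V_p\neq0$ for some $2\leq p\leq m-2$, then $\fA$ violates locality for every choice of $D$ and $E$, even on connected spacetimes.
\item[(ii)] If the charge datum is integral and $\fA$ satisfies locality on $\Loc$, then $V_p=0$ for all $0\leq p\leq m$ with $(m,p)\neq(2,1)$.
\end{itemize}
\end{cor}
\begin{proof}
If $\pi_pQ=0$, then $\pi_pD\to\pi_pE\to V_p$ is surjective. In (i), locality would give both $\pi_pQ=0$ and $\pi_pE=0$, hence $V_p=0$. In (ii), a finitely generated group cannot map onto a non-zero real vector space, so $V_p=0$ for $2\leq p\leq m$. Moreover $V_p=\pi_pE\otimes\bbR=0$ for $0\leq p\leq m-2$.
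\end{proof}

Whether the axiom holds depends only on homotopy groups. Which embeddings violate it depends on more, as the following example shows.

\begin{ex}\label{ex:K}
Let $m=10$ and $E=\Sigma^rKU$ with $r=3$ or $r=4$, which covers both parities. Let $D$ be arbitrary. Since $SU(3)$ is $2$-connected, the closed five-manifold $X_0=SU(3)/SO(3)$ is simply connected with $\pi_2X_0\simeq\pi_1SO(3)=\bbZ/2$. In particular $H^2(X_0;\bbZ)=0$. Let $\nu$ be the oriented rank three bundle associated with $SU(3)\to X_0$, plus a trivial bundle of rank $r-3$. Its classifying map is bijective on $\pi_2$, so $w_2(\nu)\neq0$. This class has no integral lift, so its Bockstein $W_3(\nu)$ is non-zero.

Let $X\to X_0$ be the fibrewise one-point compactification of $\nu$. Let $N$ be an ultrastatic spacetime over the closed oriented nine-manifold $X\times(\bbS^1)^{4-r}$. Let $f:M\to N$ be the inclusion of the Cauchy development of a tubular neighborhood of one fibre $\bbS^r$.

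The integral Thom class $\theta$ of $\nu$ evaluates to one on this fibre. Hence, for all coefficient groups $\Gamma$, the map $H^\ast(N;\Gamma)\to H^\ast(M;\Gamma)$ is surjective and $H_\ast(M;\Gamma)\to H_\ast(N;\Gamma)$ is injective. By Poincar\'e duality and Theorem \ref{theo:kernel}, $f$ induces an injective morphism for every charge datum whose $E$ and $Q$ are products of Eilenberg-MacLane spectra. This includes $\widehat{\fA}^k$ for all $k$.

On the other hand, suppose that a generator of $\widetilde{KU}{}^r(\bbS^r)$ extends to $X$. Subtract the pull-back of the restriction of this extension to the section at infinity. The result comes from a K-theory class on the Thom space of $\nu$ which restricts to the generator. Then $\theta$ survives in the Atiyah-Hirzebruch spectral sequence. But its third differential is the integral Steenrod operation \cite{AH}, and $Sq^3_\bbZ\theta=W_3(\nu)\,\theta\neq0$. So $E^0(N)\to E^0(M)$ is not surjective and $\fA(f)$ is not injective.

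Consequently the K-theory functor is not isomorphic to a subfunctor of any of the Eilenberg-MacLane models just mentioned. The obstruction $W_3(\nu)$ is familiar from the Freed-Witten anomaly \cite{FW}.
\end{ex}

\section{\label{sec:quotients}Local quotients}

The kernels in Theorem \ref{theo:kernel} have central generators, which suggests restoring locality by dividing them out. The difficulty is that a flux which is central in $M$ need not stay central in a larger spacetime. Benini, Dappiaggi, Hack and Schenkel \cite{BDHS} used this to prove their no-go theorem for connections on circle bundles, by comparing two embeddings of one spacetime. See also \cite{Benini} and the discussion of locality in \cite{BBSS}. We apply their idea to general integral charge data.

\begin{defi}
The functor $\fA$ {\bf has a local quotient} if there is a natural transformation $\zeta:\fA\Rightarrow\fB$ to a functor $\fB$ from $\Loc$ to non-zero unital $C^\ast$-algebras which satisfies the locality axiom. The image of $\zeta$ is then a quotient of $\fA$ with the same properties.
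\end{defi}

\begin{lem}\label{lem:separate}
If the charge datum is integral and $\Sigma$ is compact, then $\hE(\Sigma)^\star_\infty$ separates the points of $\hE(\Sigma)$.
\end{lem}
\begin{proof}
We argue as in \cite[Section 4]{BSS}. Let $h\neq0$. If $\Char(h)\neq0$, a character of the form $\phi\circ\Char$ detects $h$. Otherwise $h=\iota[\eta]$, where $[\eta]$ is not in the image $\Lambda$ of $E^{-1}(\Sigma)$. By integrality and compactness, $\Lambda$ is a full lattice in $HV^{-1}(\Sigma)$. There is $z\in Z(\Sigma)$ which pairs integrally with $\Lambda$ and has $\int_\Sigma\eta\wedge z\notin\bbZ$. Indeed, if $\dd\eta\neq0$ we can take $z$ exact. If $\dd\eta=0$, we take $z$ to represent a suitable element of the dual lattice under Poincar\'e duality for de Rham cohomology. Then $\iota[\eta']\mapsto\ee(\int_\Sigma\eta'\wedge z)$ is a well-defined character of $\mathrm{Im}\,\iota$ which detects $h$. It extends to $\hE(\Sigma)$ because $\bbT$ is divisible.
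\end{proof}

\begin{propo}\label{propo:obstruction}
Let the charge datum be integral. Suppose that for some $0\leq i\leq m-2$ one of the maps $\pi_iD\to\pi_iE$ and $\pi_{m-i}Q_D\to\pi_{m-i}Q_E$ is non-zero. Then $\fA$ has no local quotient.
\end{propo}
\begin{proof}
Embed a tube slightly larger than $T_i$ into $\Sigma_i:=\bbS^i\times\bbS^{m-1-i}$, as the product of $\bbS^i$ with a ball. Choose an orientation and a Riemannian metric on $\Sigma_i$ which agree with the Euclidean ones near the closure of $T_i$. Let $N_i$ be the ultrastatic spacetime over $\Sigma_i$. The Cauchy development of $T_i$ in $N_i$ is again (\ref{eqn:Mi}), so we have morphisms
\begin{equation*}
\bbR^m\xleftarrow{\ f_i\ }M_i\xrightarrow{\ g_i\ }N_i~.
\end{equation*}
We claim that there are $q\in\Ker\,\Charge(f_i)$ and $x\in\fP(N_i)$ with $\sigma(g_{i\ast}\Top(q),x)\neq1$. We specify $q$ by Lemma \ref{lem:test} and $x$ by its Cauchy data, and we compute $\sigma$ by Theorem \ref{theo:cauchydata}.

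Suppose first that $\gamma\in\pi_iD=\widetilde D^0(\bbS^i)$ has non-zero image in $\pi_iE$. Take $q=(0,\phi)$ in the kernel, with $\phi$ non-trivial on this image. Pull $\gamma$ back to $\Sigma_i$ and lift it to $t\in\hD(\Sigma_i)$ by (\ref{eqn:char}). For $x$ with data $(t,0)$, the commutator is $\phi(\Char(\bar t\,)|_{T_i})^{-1}\neq1$.

Suppose instead that $\gamma\in\pi_{m-i}Q_D$ has non-zero image in $\pi_{m-i}Q_E$. Take $q=(u,0)$ in the kernel, with $u$ restricting to $\gamma$. Extend $u$ by zero to $\Sigma_i$. Its restriction to $\mathrm{pt}\times\bbS^{m-1-i}$ is the reduced class $\gamma$, so its image in $Q_E^{-1}(\Sigma_i)$ is non-zero. Hence $\overline{\kappa u}\neq0$ by (\ref{eqn:flat}). Lemma \ref{lem:separate} gives $v$ with $v(\overline{\kappa u})\neq1$, and we take $x$ with data $(0,v)$. This proves the claim.

Now let $\zeta:\fA\Rightarrow\fB$ with $\fB$ local. The unitary $U(\Top(q))$ is mapped to $1$ by $\fA(f_i)$. Since $\fB(f_i)$ is injective, it is also mapped to $1$ by $\zeta_{M_i}$. By naturality $\zeta_{N_i}(U(g_{i\ast}\Top(q)))=1$. Applying $\zeta_{N_i}$ to (\ref{eqn:commutator}) shows that the unitary $\zeta_{N_i}(U(x))$ equals $c$ times itself for a scalar $c\neq1$. Therefore $\fB(N_i)=0$.
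\end{proof}

\begin{theo}\label{theo:nogo}
Let the charge datum be integral.
\begin{itemize}
\item[(i)] If $V_p\neq0$ for some $2\leq p\leq m$, then $\fA$ has no local quotient, whatever $D$ is.
\item[(ii)] If $D=0$, then $\fA$ has a local quotient if and only if $V_p=0$ for all $2\leq p\leq m$.
\item[(iii)] If $D=E$, then $\fA$ has a local quotient if and only if $\fA$ itself satisfies the locality axiom.
\end{itemize}
\end{theo}
\begin{proof}
(i) The kernel of $V_p\to\pi_pQ_E$ is a lattice, so this map is non-zero. It factors through $\pi_pQ_D$. Hence Proposition \ref{propo:obstruction} applies with $i=m-p$.

(ii) Necessity is (i). For sufficiency, compare with the charge datum $0\to0\to HV$, whose differential cohomology group is $\Omega_V^{-1}/\dd\Omega_V^{-2}$. The natural map $(s,w,j)\mapsto(s,w\circ\iota,j)$ between the groups of currents respects $b$ and $n$. It therefore induces a natural transformation from $\fA$ to the functor of that datum. The latter is local by Theorem \ref{theo:locality}.

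(iii) Both maps in Proposition \ref{propo:obstruction} are identities. By Theorem \ref{theo:locality}, one of them is non-zero for some $i$ exactly when $\fA$ violates locality. If $\fA$ is local, the identity is a local quotient.
\end{proof}

\begin{cor}
For $m\geq2$ and $1\leq k\leq m$, the functor $\widehat{\fA}^k$ of \cite{BSS} has a local quotient if and only if $k=1$.
\end{cor}
\begin{proof}
Combine Theorem \ref{theo:nogo}(ii) with Remark \ref{rem:BSS}.
\end{proof}

\begin{rem}
Take $E=\Sigma H\bbZ$ and $m\geq3$, which describes a circle-valued scalar field. For $D=0$ the winding numbers are central, and locality is restored by setting them to zero. For $D=E$ the 't~Hooft operators change the winding numbers, and no local quotient exists. For spectra $D$ other than $0$ and $E$, Proposition \ref{propo:obstruction} gives obstructions, but we do not claim that they are the only ones.
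\end{rem}

\end{document}
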